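\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\FL}{\mathbb{F}}
\newcommand{\fg}{\mathfrak{g}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title[A converse to discrete Lagrangian reduction]{A converse to the Lagrangian reduction of\\ discrete mechanical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which discrete variational principles with constrained variations produce conservative dynamics. Under a nondegeneracy condition, we prove that if every Lagrangian has an invariant volume, or a nonzero invariant bivector, that depends locally on the Lagrangian, then the variations come from two commuting Lie algebroid actions. Given units and completeness, they come from a Lie groupoid. This characterizes the discrete Lagrange--Poincar\'e systems that have natural Poisson structures and recovers the symmetry group from which they were reduced. For reversible principles no locality is needed: either the principle comes from a Lie algebroid or some Lagrangian has an attractor. In particular, Liouville's theorem forces the Jacobi identity in discrete time, although it does not in continuous time.
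\end{abstract}

\maketitle

\section{Introduction}

A discrete mechanical system (DMS) has two basic features: its trajectories are critical points of an action sum, and its flow is symplectic \cite{MV,MW}. Both survive the removal of a symmetry, in a modified form. The variations become constrained and the symplectic form gives way to a Poisson structure. For Lie groups this is due to J.~Marsden, S.~Pekarsky and S.~Shkoller \cite{MPS} and to A.~Bobenko and Yu.~Suris \cite{BS}. The formulation on Lie groupoids is due to A.~Weinstein \cite{W96} and was developed by J.~C.~Marrero, D.~Mart\'in de Diego and E.~Mart\'inez \cite{MMM}.

The rule that constrains the variations can also be taken as a datum in its own right. In order to reduce by stages, as in the continuous theory \cite{CMR}, J.~Fern\'andez, C.~Tori and M.~Zuccalli \cite{FTZ} introduced the \emph{discrete Lagrange--Poincar\'e systems} (DLPS), where that rule is an arbitrary ``chaining map''. They prove that Poisson structures descend under reduction, and they point out that a general DLPS is not supplied with one. J.~Grabowski and Z.~Ravanpak \cite{GR1,GR2} keep the equations of groupoid mechanics and give up associativity. A similar change occurs when a series is truncated in a Lie group integrator of the kind studied in \cite{BM}. The question is which of these more general principles still describe conservative mechanics.

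Continuous time suggests that many should, at least as far as volume is concerned. The Euler--Poincar\'e equations of a skew bracket preserve volume as soon as the operators $\ad_v$ are traceless, whether or not the Jacobi identity holds; see \cite{Ko} for Lie algebras and \cite{FGM} for skew algebroids. The purpose of this work is to show that discrete time is rigid: a conservative discrete variational principle carries a hidden Lie structure.

We work with a general notion of discrete variational principle, which involves no multiplication and no bracket. We ask only that the principle be \emph{active}, meaning that the Hessian of the Lagrangian affects the linearized motion. This is automatic for a DLPS whose base has positive dimension. A tensor is called \emph{natural} if its value at a point depends only on the germ of the Lagrangian there and it is preserved by the dynamics of every Lagrangian. Theorem~\ref{th:natural} says that a natural volume or a natural bivector exists only if the variations come from two commuting Lie algebroid actions. For reversible principles, Theorem~\ref{th:attractor} dispenses with naturality: if the Lie algebroid is missing, then for some Lagrangian an open set of trajectories converges exponentially to periodic ones. Theorem~\ref{th:groupoid} integrates the algebroid. These results lead to Theorem~\ref{th:main}, which decides when a DLPS has a natural Poisson structure or volume and, given units and completeness, exhibits it as the reduction of a DMS.

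Two consequences follow. No discrete Euler--Poincar\'e principle for a bracket that violates the Jacobi identity has a natural volume. Also, the discrete mechanics on the unit octonions of \cite{GR1} has attractors, while its continuous limit preserves volume for every Hamiltonian. The attracting Lagrangians are specially built and are not convex. We make no claim about energy errors.

The sufficiency of the groupoid structure for a Poisson bracket is the content of \cite{W96,MMM}; what we add is its necessity. The passage from symplectically orthogonal foliations to Poisson structures is the idea of dual pairs \cite{W83}. The first part of our linear algebra lemma is a variant of a theorem of D.~Alekseevsky, R.~Alonso-Blanco, G.~Manno and F.~Pugliese \cite{AAMP} on Monge--Amp\`ere equations of Goursat type. The failure of one particular Lie group method to be variational was exhibited in \cite{BOS}, and a rigidity of volume preservation of a different kind is known for B-series \cite{CM,IQT}.

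The paper is arranged as follows. Section~\ref{sec:rec} recalls what we need on DLPSs and Lie algebroids. Section~\ref{sec:principles} introduces discrete variational principles and linearizes their dynamics. Section~\ref{sec:linear} proves the lemma in symplectic linear algebra, and Section~\ref{sec:flat} extracts Lie algebroids from its conclusion. Natural structures are treated in Section~\ref{sec:natural} and attractors in Section~\ref{sec:attractors}. Section~\ref{sec:recover} recovers the symmetry group, and Section~\ref{sec:examples} applies the results to the Euler--Poincar\'e equations. Two elementary facts are left to the Appendix.

\section{General recollections}\label{sec:rec}

Manifolds and maps are smooth, and manifolds are finite dimensional.

\subsection{Discrete Lagrange--Poincar\'e systems}\label{sec:dlps}

Let $\phi:E\to M$ be a fiber bundle. Two points $g=(\epsilon,m)$ and $g'=(\epsilon',m')$ of $E\times M$ are \emph{composable} if $m=\phi(\epsilon')$. A \emph{chaining map} assigns smoothly to each composable pair a linear map $\cP(g,g'):T_{\epsilon'}E\to\ker d\phi(\epsilon)$. A DLPS is a triple $(E,L,\cP)$ with $L\in C^\infty(E\times M)$. By \cite[Proposition 3.8]{FTZ}, its trajectories are the composable sequences whose consecutive terms satisfy
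\begin{equation}\label{eq:dlps}
D_1L(g')+D_2L(g)\circ d\phi(\epsilon')+D_1L(g)\circ\cP(g,g')=0 .
\end{equation}
A DMS on $Q$ is the case $E=M=Q$, $\cP=0$.

A map $\Upsilon:E\times M\to E'\times M'$, with components $\Upsilon_1,\Upsilon_2$, is a \emph{morphism} from $(E,L,\cP)$ to $(E',L',\cP')$ if the following hold \cite[Definition 4.1]{FTZ}: it is a surjective submersion that preserves composability, $D_1\Upsilon_1$ is onto, $D_1\Upsilon_2=0$, $L=L'\circ\Upsilon$, and
\begin{equation}\label{eq:morphism}
\cP'(\Upsilon g,\Upsilon g')\,D_1\Upsilon_1(g')\xi=d\Upsilon_1(g)\big(\cP(g,g')\xi,\,d\phi\,\xi\big)
\end{equation}
for all composable $g,g'$ and $\xi\in T_{\epsilon'}E$. We use two results of that paper. A $G$-invariant DMS on a principal $G$-bundle $Q$, together with a discrete connection defined on $Q\times Q$, determines a reduced DLPS and a morphism onto it whose fibers are the $G$-orbits in $Q\times Q$ \cite[Section 5.2]{FTZ}. If two morphisms with the same domain differ by a diffeomorphism of their targets, that diffeomorphism is an isomorphism \cite[Lemma 4.5]{FTZ}.

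\subsection{Lie algebroids}

We refer to \cite{Ma} for Lie groupoids and algebroids. If $A\to M$ is a Lie algebroid with anchor $\rho$, a section $a$ defines a fiberwise linear function $\hat a$ on $A^*$. The linear Poisson tensor $\Pi_A$ on $A^*$ is given by
\begin{equation}\label{eq:linearpoisson}
\{\hat a,\hat b\}=\widehat{[a,b]},\qquad\{\hat a,f\}=\rho(a)f,\qquad\{f,f'\}=0
\end{equation}
for $f,f'\in C^\infty(M)$. Cotangent bundles carry the symplectic form that corresponds to this convention.

\section{Discrete variational principles}\label{sec:principles}

\subsection{Definition and examples}

\begin{definition}\label{def:principle}
Let $\alpha,\beta:\Gamma\to M$ be surjective submersions with connected fibers of dimension $r>0$. Call $(g,g')$ \emph{composable} if $\beta(g)=\alpha(g')$. A \emph{discrete variational principle} on $\Gamma$ is a smooth family of linear isomorphisms
\[
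\Theta(g,g'):\ker d\beta(g')\to\ker d\alpha(g),\qquad d\beta\circ\Theta(g,g')=d\alpha ,
\]
indexed by the composable pairs. A \emph{trajectory} of $L\in C^\infty(\Gamma)$ is a composable sequence whose consecutive terms satisfy
\begin{equation}\label{eq:del}
dL(g')(\xi)+dL(g)\big(\Theta(g,g')\xi\big)=0\quad\text{for all }\xi\in\ker d\beta(g').
\end{equation}
The principle is \emph{transitive} if $(\alpha,\beta):\Gamma\to M\times M$ is a surjective submersion.
\end{definition}

The vectors $(\Theta\xi,\xi)$ are variations of the pair $(g,g')$ that keep it composable and fix its outer ends. Equation~\eqref{eq:del} says that $L(g)+L(g')$ is stationary for them. We put $N:=\dim\Gamma=\dim M+r$.

\begin{example}\label{ex:dlps}
Let $\phi:E\to M$ have connected base and fiber, with $\dim E>0$. Call a chaining map \emph{nondegenerate} if each $\cP(g,g')$ restricts to an isomorphism $\ker d\phi(\epsilon')\to\ker d\phi(\epsilon)$. In that case
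\[
\Gamma=E\times M,\quad\alpha(\epsilon,m)=\phi(\epsilon),\quad\beta(\epsilon,m)=m,\quad\Theta\xi=(\cP\xi,d\phi\,\xi)
\]
is a transitive principle, and \eqref{eq:del} is \eqref{eq:dlps}.
\end{example}

\begin{example}\label{ex:groupoid}
Let $\Gamma$ be a Lie groupoid with connected fibers of positive dimension. The kernel of the differential of the multiplication is the graph of a principle $\Theta$, and \eqref{eq:del} is the equation of \cite{W96}. For a section $a$ of the Lie algebroid, let $a^+$ be the left invariant vector field and $a^-$ its image under inversion. Then $\Theta(g,g')a^-(g')=a^+(g)$. The reduction of a DMS in \cite{FTZ} uses the variations induced by moving $q_1$ in $(q_0,q_1,q_2)$, so its principle is that of the groupoid $(Q\times Q)/G$.
\end{example}

\begin{example}\label{ex:loop}
Let $\Gamma$ be a connected smooth loop of positive dimension and $M$ a point. For $a$ tangent at the identity, let $a^+(g)$ be the left translate of $a$ and $a^-(g)$ minus its right translate. Setting $\Theta(g,g')a^-(g')=a^+(g)$ gives the equations of \cite{GR1}.
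\end{example}

\begin{definition}\label{def:unit}
A \emph{unit section} is a map $x\mapsto e_x$ from $M$ to $\Gamma$ with $\alpha(e_x)=\beta(e_x)=x$ and
\[
\xi+\Theta(e_x,e_x)\xi=de(d\alpha\,\xi)\quad\text{for all }\xi\in\ker d\beta(e_x).
\]
An \emph{inversion} is an involution $\iota$ of $\Gamma$ with nowhere dense fixed set such that $\alpha\circ\iota=\beta$ and
\begin{equation}\label{eq:inversion}
\Theta(g,\iota g)=d\iota,\qquad\Theta(\iota g',\iota g)=d\iota\circ\Theta(g,g')^{-1}\circ d\iota .
\end{equation}
A principle that has an inversion is \emph{reversible}.
\end{definition}

The units and the inverse map of a Lie groupoid satisfy these identities.

\subsection{The linearized dynamics}

Let $R\subset T^*\Gamma\times T^*\Gamma$ consist of the pairs $(\lambda,\lambda')$ over composable pairs $(g,g')$ such that $\lambda'+\lambda\circ\Theta(g,g')=0$ on $\ker d\beta(g')$. Thus \eqref{eq:del} reads $(dL(g),dL(g'))\in R$. This is a vector bundle over the manifold of composable pairs, and
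\[
\dim R=(2N-\dim M)+(2N-r)=3N .
\]
Since $\Theta$ is invertible, both projections $R\to T^*\Gamma$ are surjective submersions. The fiber over $\lambda'$ of the second one is an affine bundle over $\beta^{-1}(\alpha(g'))$, and the fiber over $\lambda$ of the first is an affine bundle over $\alpha^{-1}(\beta(g))$. The tangent spaces of these fibers are
\[
K^+(\lambda,\lambda'):=\{v:(v,0)\in TR\},\qquad K^-(\lambda,\lambda'):=\{v':(0,v')\in TR\}.
\]
They have dimension $N$, and $T_{(\lambda,\lambda')}R$ induces an isomorphism
\[
\tau:T_\lambda(T^*\Gamma)/K^+(\lambda,\lambda')\to T_{\lambda'}(T^*\Gamma)/K^-(\lambda,\lambda').
\]

For a Lagrangian $L$, let $\Lambda_L(g)$ be the tangent space at $dL(g)$ to the graph of $dL$. We identify it with $T_g\Gamma$. If $dL(g)$ is fixed and the Hessian varies, $\Lambda_L(g)$ runs through all Lagrangian subspaces transverse to the cotangent fiber, an open dense set in the Lagrangian Grassmannian.

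A trajectory $(g,g')$ is \emph{regular} if $\Lambda_L(g)\cap K^+=0$ and $\Lambda_L(g')\cap K^-=0$, where $K^\pm$ are taken at $(dL(g),dL(g'))$. Then $TR$ meets $\Lambda_L(g)\times\Lambda_L(g')$ in the graph of an isomorphism, and a dimension count shows that the intersection is transverse. Hence the nearby solutions of \eqref{eq:del} form the graph of a local diffeomorphism $F$, the \emph{flow}, whose differential is the composition
\begin{equation}\label{eq:dF}
dF:\ \Lambda_L(g)\xrightarrow{\ \sim\ }T_\lambda(T^*\Gamma)/K^+\xrightarrow{\ \tau\ }T_{\lambda'}(T^*\Gamma)/K^-\xleftarrow{\ \sim\ }\Lambda_L(g').
\end{equation}
A longer trajectory is regular if all its steps are. The \emph{Jacobian} of a regular periodic trajectory is the absolute value of the determinant of the differential of its return map.

A \emph{triple} is a sequence $(\lambda^-,\lambda,\lambda^+)$ whose two consecutive pairs lie in $R$. We write $g^-,g,g^+$ for its base points. Triples form a manifold, a vector bundle over the composable sequences of length three. A triple determines two subspaces of $T_\lambda(T^*\Gamma)$,
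\[
K^-:=K^-(\lambda^-,\lambda)\quad\text{and}\quad K^+:=K^+(\lambda,\lambda^+).
\]
For a Lagrangian subspace $\Lambda$ transverse to both, define
\[
c_\Lambda:\ T_\lambda(T^*\Gamma)/K^-\xleftarrow{\ \sim\ }\Lambda\xrightarrow{\ \sim\ }T_\lambda(T^*\Gamma)/K^+ .
\]
By \eqref{eq:dF}, the Hessian of $L$ at $g$ enters the linearized flow through $g$ only by way of $c_{\Lambda_L(g)}$. If $K^-=K^+$, it does not enter at all.

\begin{definition}
A principle is \emph{active} if $K^-\ne K^+$ for a dense set of triples.
\end{definition}

The spaces $K^-$ and $K^+$ project onto $\ker d\alpha(g)$ and $\ker d\beta(g)$ respectively. So for a transitive principle with $\dim M>0$ we have $K^-\neq K^+$ for every triple.

\begin{definition}\label{def:natural}
A \emph{natural volume} assigns to each germ of a function at a point $g\in\Gamma$ a density on $T_g\Gamma$, subject to this condition: for every $L$ and every regular trajectory $(g,g')$, the densities assigned to the germs of $L$ at $g$ and $g'$ are nonzero and correspond under $dF$.

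A \emph{natural bivector} is defined in the same way, with values in $\bigwedge^2T_g\Gamma$. It is required to be nonzero only when the differential of the germ lies in some fixed open dense set $\cO\subset T^*\Gamma$. It is a \emph{natural Poisson structure} if, for every $L$, it is a smooth Poisson tensor near the points of regular trajectories.
\end{definition}

No continuity is assumed of natural volumes or bivectors. The Liouville volume and the Poisson bracket of a DMS are natural in this sense.

\section{Two subspaces of a symplectic vector space}\label{sec:linear}

Let $T$ be a symplectic vector space of dimension $2N$ and let $K^-,K^+\subset T$ have dimension $N$. Define $c_\Lambda:T/K^-\to T/K^+$ as above. Let $\Pi^\pm$ be the image in $\bigwedge^2(T/K^\pm)$ of the Poisson bivector of $T$. Determinants are taken with respect to fixed bases, and $\perp$ denotes the symplectic orthogonal.

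\begin{lemma}\label{le:linear}
Let $\cU$ be a nonempty open set of Lagrangian subspaces transverse to $K^-$ and $K^+$.
\begin{enumerate}
\item If $|\det c_\Lambda|$ is constant on $\cU$, then $K^+=K^-$ or $K^+=(K^-)^\perp$.
\item The same conclusion holds if there are nonzero bivectors $\pi^\pm$ on $T/K^\pm$ such that $c_\Lambda$ sends $\pi^-$ to $\pi^+$ for all $\Lambda\in\cU$. If moreover $K^+\ne K^-$, then $\pi^\pm$ is a nonzero multiple of $\Pi^\pm$.
\item If $K^+=(K^-)^\perp$, then $c_\Lambda$ sends $\Pi^-$ to $-\Pi^+$ for all $\Lambda\in\cU$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\Lambda_0\in\cU$ and a Lagrangian complement $U$, so that $T=U\oplus U^*$ with $\Lambda_0=U^*$. Each $K^\pm$ is the graph of a linear map $B^\pm:U\to U^*$. Replacing $U$ by the graph of the symmetric part of $B^-$, we may assume that $B^-$ is skew. Then $(K^-)^\perp$ is the graph of $(B^-)^t=-B^-$.

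Identify $T/K^\pm$ with $U^*$ by $(u,p)\mapsto p-B^\pm u$. With this identification $\Pi^\pm=B^\pm-(B^\pm)^t$. The Lagrangian subspaces near $\Lambda_0$ are $\{(Sp,p):p\in U^*\}$ with $S:U^*\to U$ symmetric and small. For them,
\begin{equation}\label{eq:c}
c=(1-B^+S)(1-B^-S)^{-1}.
\end{equation}
At $S=0$ this is the identity. As $\Lambda_0$ was arbitrary, part (3) follows.

(1) The hypothesis gives $\det(1-B^+S)=\det(1-B^-S)$ for small $S$, hence for all symmetric $S$. Taking $S=uu^t$ gives $u^tB^+u=0$, so $B^+$ is skew. Taking $S=uu^t+vv^t$ then gives
\[
1+(u^tB^+v)^2=1+(u^tB^-v)^2\quad\text{for all }u,v\in U.
\]
The product of the two polynomials $u^t(B^+\mp B^-)v$ vanishes identically, so $B^+=\pm B^-$.

(2) Setting $S=0$ shows that $\pi^+=\pi^-=:\pi$, which we regard as a skew map $U\to U^*$. Put $\Delta:=B^--B^+$ and $Z:=S(1-B^-S)^{-1}$, so that $c=1+\Delta Z$. We expand the identity $c\pi c^t=\pi$ in powers of $S$.

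The linear terms give $\Delta S\pi+\pi S\Delta^t=0$. For $S=uu^t$ this says $\Delta u\wedge\pi u=0$. Since $\pi$ has rank at least $2$, Lemma~\ref{le:prop} gives $\Delta=s\pi$ for some $s\in\R$. If $s=0$, then $K^+=K^-$.

Suppose that $s\neq0$. We have
\[
c\pi c^t-\pi=s\,\pi(Z-Z^t)\pi-s^2\,\pi Z\pi Z^t\pi,\qquad Z-Z^t=2SB^-S+O(|S|^3).
\]
So the quadratic terms give $\pi SCS\pi=0$ for all symmetric $S$, where $C:=2B^--s\pi$. Choose independent $p_1,p_2$ in the image of $\pi$. If $u,v\in U$ satisfy $p_2(u)=p_1(v)$, there is a symmetric $S$ with $Sp_1=u$ and $Sp_2=v$, and therefore $u^tCv=0$. Any pair with $p_2(u)\ne0\ne p_1(v)$ can be rescaled to satisfy this condition. Hence $C=0$. It follows that $B^+=B^--s\pi=-B^-$ and $\Pi^-=-\Pi^+=s\pi$.
\end{proof}

\section{Flat principles}\label{sec:flat}

\begin{definition}\label{def:flat}
A principle is \emph{flat} if there are a vector bundle $A\to M$ and isomorphisms $\beta^*A\simeq\ker d\alpha$ and $\alpha^*A\simeq\ker d\beta$ with the following property. If $a^+$ and $a^-$ denote the vector fields on $\Gamma$ that these isomorphisms assign to a section $a$ of $A$, then
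\begin{equation}\label{eq:flat}
\Theta(g,g')a^-(g')=a^+(g)\quad\text{and}\quad[a^+,b^-]=0
\end{equation}
for all sections $a,b$ and all composable pairs.
\end{definition}

Whenever the first identity in \eqref{eq:flat} holds, we define surjective submersions $J^\pm:T^*\Gamma\to A^*$ by
\[
\langle J^+\lambda,a\rangle=\lambda(a^+(g))\ \text{ over }\beta(g),\qquad
\langle J^-\lambda,a\rangle=-\lambda(a^-(g))\ \text{ over }\alpha(g).
\]
Then $R=\{(\lambda,\lambda'):J^+\lambda=J^-\lambda'\}$ and $K^\pm=\ker dJ^\pm$. Both quotients in \eqref{eq:dF} are identified with a tangent space of $A^*$, and $\tau$ becomes the identity.

\begin{proposition}\label{prop:flat}
A principle is flat if and only if $K^+=(K^-)^\perp$ for every triple.
\end{proposition}

\begin{proof}
Suppose first that the first identity in \eqref{eq:flat} holds. Since $K^\pm=\ker dJ^\pm$ have dimension $N$, they are orthogonal if and only if the pullbacks of functions by $J^+$ Poisson commute with the pullbacks by $J^-$. It suffices to test $\widehat{a^+}$ and $f\circ\beta$ against $\widehat{b^-}$ and $f'\circ\alpha$. Three of the four brackets vanish because $a^+$ is tangent to the $\alpha$-fibers and $b^-$ to the $\beta$-fibers. The fourth is $\widehat{[a^+,b^-]}$. Thus orthogonality is equivalent to the second identity in \eqref{eq:flat}.

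It remains to show that orthogonality for all triples yields $A$ and the first identity. Fix $\lambda$ and one $\lambda^-$. Then $K^+(\lambda,\lambda^+)=K^-(\lambda^-,\lambda)^\perp$ does not depend on $\lambda^+$.

Let $x\in M$. For $g'\in\alpha^{-1}(x)$ define
\[
u_{g'}:T^*\Gamma|_{\beta^{-1}(x)}\to(\ker d\beta(g'))^*,\qquad u_{g'}(\lambda)=\lambda\circ\Theta(g,g')\quad(\lambda\in T_g^*\Gamma).
\]
The level sets of $u_{g'}$ are affine bundles over $\beta^{-1}(x)$, hence connected. Their tangent spaces are the $K^+$, which do not depend on $g'$. So for any other $g''\in\alpha^{-1}(x)$, the map $u_{g''}$ is constant on these level sets, that is, $u_{g''}=b\circ u_{g'}$ for some map $b$. Restricting to one cotangent space shows that $b$ is the transpose of $\Theta(g,g')^{-1}\Theta(g,g'')$. This linear map is therefore independent of $g\in\beta^{-1}(x)$.

Consequently the $r$-dimensional space
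\[
A_x:=\{\,g\mapsto\Theta(g,g')\xi\ :\ \xi\in\ker d\beta(g')\,\}
\]
of sections of $\ker d\alpha$ along $\beta^{-1}(x)$ does not depend on $g'\in\alpha^{-1}(x)$. Letting $g'$ run through local sections of $\alpha$ makes the $A_x$ into a smooth vector bundle. For $a\in A_x$, let $a^+(g)$ be its value at $g$ and put $a^-(g'):=\Theta(g,g')^{-1}a^+(g)$, which is independent of $g$. These are the required isomorphisms.
\end{proof}

\begin{proposition}\label{prop:algebroids}
For a flat principle there are two Lie algebroid structures $A_+$ and $A_-$ on $A$, with a common anchor $\rho$, such that
\[
[a^\pm,b^\pm]=([a,b]_\pm)^\pm,\qquad d\beta(a^+)=\rho(a),\qquad d\alpha(a^-)=\rho(a).
\]
The map $J^+$ is Poisson for $\Pi_{A_+}$ and $J^-$ is anti-Poisson for $\Pi_{A_-}$. If the principle has a unit section or an inversion, then $A_+=A_-$.
\end{proposition}

\begin{proof}
The identity $d\beta\circ\Theta=d\alpha$ gives $d\beta(a^+(g))=d\alpha(a^-(g'))$ for all composable pairs. This vector therefore depends only on the value of $a$ at $\beta(g)$, which defines $\rho$.

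The field $[a^+,b^+]$ is tangent to the $\alpha$-fibers and commutes with every $c^-$. Write it as $\sum_if_ia_i^+$ for a local frame $a_i$ of $A$. Then $c^-f_i=0$ for all $c$. The $c^-$ span $\ker d\beta$ and the $\beta$-fibers are connected, so each $f_i$ is pulled back by $\beta$. This defines $[a,b]_+$. The Leibniz and Jacobi identities are inherited from vector fields. The bracket $[\,,\,]_-$ is obtained in the same way, and the assertions on $J^\pm$ follow from \eqref{eq:linearpoisson}.

If $\iota$ is an inversion, the first identity in \eqref{eq:inversion} says that $a^+=\iota_*a^-$, so the brackets agree. If $e$ is a unit section, then $\rho(a)$ is $e$-related to $a^++a^-$ for every $a$. Hence $[\rho(a),\rho(b)]=\rho([a,b]_+)$ is $e$-related both to
\[
[a^++a^-,b^++b^-]=([a,b]_+)^++([a,b]_-)^-
\]
and to $([a,b]_+)^++([a,b]_+)^-$. Subtracting along the units gives $[a,b]_+=[a,b]_-$.
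\end{proof}

\begin{definition}
A principle is \emph{of Lie type} if it is flat and $A_+=A_-$.
\end{definition}

Thus a principle of Lie type consists of two commuting actions of one Lie algebroid. Its equations, $(a^+L)(g)+(a^-L)(g')=0$, are those of groupoid mechanics.

\section{Volumes and Poisson structures}\label{sec:natural}

Consider a flat principle and put $\FL^\pm L:=J^\pm\circ dL:\Gamma\to A^*$. Since $K^+=(K^-)^\perp$, a Lagrangian subspace is transverse to $K^+$ exactly when it is transverse to $K^-$. So $\FL^+L$ and $\FL^-L$ are local diffeomorphisms at the same points, and the flow is locally $F=(\FL^-L)^{-1}\circ\FL^+L$.

Fix a positive density $\nu$ on $A^*$ that is invariant under translations along the fibers. Let $a_i$ and $b_j$ be frames of $A$ near $\beta(g)$ and $\alpha(g)$. Evaluate $(\FL^+L)^*\nu$ on a basis of $T_g\Gamma$ that begins with the $b_j^-$. The result is $|\det(b_j^-a_i^+L)|$ times a positive factor independent of $L$. In the same way, $(\FL^-L)^*\nu$ is $|\det(a_i^+b_j^-L)|$ times a positive density independent of $L$. The two determinants agree by \eqref{eq:flat}. Hence there is a smooth $\kappa:\Gamma\to(0,\infty)$ such that
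\begin{equation}\label{eq:kappa}
(\FL^+L)^*\nu=\kappa\,(\FL^-L)^*\nu\quad\text{for every }L.
\end{equation}
Multiplying $\nu$ by a positive function $w$ on $M$ multiplies $\kappa$ by $(w\circ\beta)/(w\circ\alpha)$. We call the principle \emph{unimodular} if $\nu$ can be chosen so that $\kappa=1$.

\begin{proposition}\label{prop:unimodular}
For a flat transitive principle, the following assertions are equivalent.
\begin{enumerate}
\item It is unimodular.
\item It has a natural volume.
\item Every regular periodic trajectory of every Lagrangian has Jacobian $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $\nu_L:=(\FL^-L)^*\nu$. By \eqref{eq:kappa}, $F^*\nu_L=\kappa\,\nu_L$. So (1) implies (2), and clearly (2) implies (3). The same formula shows that the Jacobian of a periodic trajectory $(g_k)$ is $\prod_k\kappa(g_k)$.

Assume (3). A cyclically composable sequence of distinct points is a regular periodic trajectory of any Lagrangian that is critical at those points and has generic Hessians there (Lemma~\ref{le:transverse}). Hence $\prod_k\kappa(g_k)=1$ for such sequences and, by transitivity and continuity, for all cyclically composable sequences.

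Sequences of length two show that $\kappa(g)=k(\alpha(g),\beta(g))$ for a smooth function $k$ with $k(x,y)k(y,x)=1$. Sequences of length three then give $k(x,y)=k(x,z)/k(y,z)$. Multiplying $\nu$ by $w=k(\cdot,z)$, for a fixed $z$, makes $\kappa=1$.
\end{proof}

\begin{theorem}\label{th:natural}
Consider an active discrete variational principle.
\begin{enumerate}
\item If it has a natural volume or a natural bivector, then it is flat.
\item If it is of Lie type, then $\Pi_L:=(\FL^+L)^*\Pi_A$ is a natural Poisson structure.
\item If it has a natural bivector, then it is of Lie type, provided that it has a unit section, or is reversible, or is transitive with $\dim M>0$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The triples with $K^-\ne K^+$, $g^\pm\ne g$ and $\lambda\in\cO$ form a dense set; for volumes we take $\cO=T^*\Gamma$. Fix one of them. By Lemma~\ref{le:transverse} we can choose germs $\ell^\pm$ at $g^\pm$, with differentials $\lambda^\pm$, such that
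\[
\Lambda_{\ell^-}(g^-)\cap K^+(\lambda^-,\lambda)=0,\qquad\Lambda_{\ell^+}(g^+)\cap K^-(\lambda,\lambda^+)=0 .
\]

Let $\ell$ be any germ at $g$ with differential $\lambda$ whose Lagrangian subspace $\Lambda$ is transverse to $K^-$ and $K^+$. As $g^-\neq g$, some Lagrangian has the germs $\ell^-$ and $\ell$, and $(g^-,g)$ is a regular trajectory for it. By \eqref{eq:dF}, the tensor assigned to $\ell$ projects to a nonzero tensor on $T_\lambda(T^*\Gamma)/K^-$ that is determined by $\ell^-$, and so is independent of $\ell$. Using $(g,g^+)$ in the same way, its projection to $T_\lambda(T^*\Gamma)/K^+$ is also independent of $\ell$.

The map $c_\Lambda$ sends the first projection to the second, for an open set of $\Lambda$. By Lemma~\ref{le:linear}, $K^+=(K^-)^\perp$. This is a closed condition, so it holds for all triples, and Proposition~\ref{prop:flat} applies.

(2) Define $\Pi_L$ by the given formula where $\FL^+L$ is a local diffeomorphism, and by zero elsewhere. By Proposition~\ref{prop:algebroids} and Lemma~\ref{le:linear}(3), $(\FL^+L)^*\Pi_A=(\FL^-L)^*\Pi_A$, so the flow preserves $\Pi_L$. At a point of a regular trajectory, $\Pi_L$ vanishes only if $K^+$ is Lagrangian, that is, only if $K^+=K^-$. The set of covectors with $K^+\neq K^-$ is open and dense because the principle is active, and we take it as $\cO$.

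(3) The principle is flat by (1), and the first two cases follow from Proposition~\ref{prop:algebroids}. In the third case $K^+\ne K^-$ everywhere and $\rho$ is nowhere zero. Let $(\lambda,\lambda')\in R$ lie over distinct points, with $\lambda,\lambda'\in\cO$, and put $\mu:=J^+\lambda=J^-\lambda'$. Such points $\mu$ are dense in $A^*$.

Choose a Lagrangian with these differentials for which $(g,g')$ is regular. By the argument in (1) and Lemma~\ref{le:linear}(2), the natural bivector at $g$ projects to a nonzero multiple of $\Pi_{A_+}(\mu)$. The one at $g'$ projects to a nonzero multiple of $\Pi_{A_-}(\mu)$. The two projections are equal by \eqref{eq:dF}. Thus $\Pi_{A_+}(\mu)$ and $\Pi_{A_-}(\mu)$ are proportional. They give the same brackets $\{\hat a,f\}=\rho(a)f$, which are not all zero, so they are equal. By continuity, $A_+=A_-$.
\end{proof}

\begin{remark}
For a principle of Lie type, the proof shows that at covectors in $\cO$ with $K^+\ne K^-$ any natural bivector is a multiple of $\Pi_L$. Also, Lemma~\ref{le:linear} needs only an open set of Hessians at each covector. So part (1) remains true when invariance is required only of germs whose Hessians lie in prescribed nonempty open sets, for instance the strictly convex germs when $\Gamma$ is open in a vector space.
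\end{remark}

\section{Attractors of reversible principles}\label{sec:attractors}

For a reversible principle we can close up trajectories by retracing them. The obstruction to flatness then appears in the dynamics of a single Lagrangian.

\begin{theorem}\label{th:attractor}
Consider an active reversible principle that is not of Lie type. There is a Lagrangian with a regular trajectory of period $6$, through a point $g$, whose return map $\Psi$ has the following properties.
\begin{enumerate}
\item $\Psi$ fixes pointwise a hypersurface $Y$ through $g$, and $0<\det d\Psi(g)<1$.
\item The $\Psi$-orbit of every point close enough to $g$ converges exponentially to a point of $Y$.
\end{enumerate}
In particular, no continuous positive density is invariant near this trajectory.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:algebroids} the principle is not flat. By Proposition~\ref{prop:flat}, the triples with $K^+\ne(K^-)^\perp$ form a nonempty open set. The condition $K^+\ne K^-$ is open and dense. So is the condition that the six points
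\begin{equation}\label{eq:six}
g^-,\ g,\ g^+,\ \iota g^+,\ \iota g,\ \iota g^-
\end{equation}
be distinct, because $r>0$ and the fixed set of $\iota$ is nowhere dense. Fix a triple that satisfies all three conditions.

\emph{A Lagrangian whose return map is the identity.} Suppose that $L_0\circ\iota=-L_0$. By \eqref{eq:inversion}, every pair $(h,\iota h)$ is a trajectory of $L_0$, and $(\iota h',\iota h)$ is a trajectory whenever $(h,h')$ is. Hence every trajectory $(h^-,h,h^+)$ extends to a periodic trajectory $(h^-,h,h^+,\iota h^+,\iota h,\iota h^-)$.

The germs of $L_0$ at $g^-,g,g^+$ can be chosen freely. Indeed, take $L_0=L_1-L_1\circ\iota$, where $L_1$ has the desired germs and vanishes near the other three points of \eqref{eq:six}. Choose them with differentials $\lambda^-,\lambda,\lambda^+$. Regularity of the periodic trajectory \eqref{eq:six} amounts to four transversality conditions on each of the three Hessians. These conditions are open and dense by Lemma~\ref{le:transverse}.

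By Lemma~\ref{le:linear}(1), $|\det c_\Lambda|$ is constant on no open set, so its differential is nonzero on an open dense set of $\Lambda$. We choose the Hessians so that \eqref{eq:six} is regular and $\Lambda_{L_0}(g)$ lies in that set.

Every $h$ near $g$ lies on a trajectory $(h^-,h,h^+)$ near $(g^-,g,g^+)$, and this closes up after six steps as above. By the local uniqueness of regular trajectories, the return map $\Psi_0$ of $L_0$ is the identity near $g$.

\emph{The perturbation.} Symmetric forms of rank one span all symmetric forms. So there is $\sigma\in T_g^*\Gamma$ such that the derivative of $\det c_\Lambda$ is nonzero when the Hessian at $g$ moves in the direction $\sigma\otimes\sigma$. Choose a function $\chi$ with $\chi(g)=0$ and $d\chi(g)=\sigma$ that vanishes near the other five points of \eqref{eq:six}. Put
\[
L_t:=L_0+\tfrac t2\chi^2,
\]
and let $Y$ be the hypersurface $\{\chi=0\}$ near $g$.

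We have $dL_t=dL_0$ on $Y$ and near the other five points. So the periodic trajectories of $L_0$ through points of $Y$ are trajectories of $L_t$, and they are regular for small $t$. Hence the return map $\Psi_t$ fixes $Y$ pointwise. Only the Hessian at $g$ has changed, so \eqref{eq:dF} and $\Psi_0=\mathrm{id}$ give
\begin{equation}\label{eq:ratio}
\det d\Psi_t(g)=\frac{\det c_{\Lambda_{L_t}(g)}}{\det c_{\Lambda_{L_0}(g)}} .
\end{equation}
For a small $t$ of the appropriate sign this number lies in $(0,1)$. This proves (1) for $\Psi=\Psi_t$.

Since $d\Psi(g)$ is the identity on $T_gY$, its eigenvalue normal to $Y$ is $\det d\Psi(g)$. So, in a chart around $g$, there are constants $k<1$ and $C$ with
\[
|\chi(\Psi h)|\le k|\chi(h)|,\qquad|\Psi h-h|\le C|\chi(h)| .
\]
Summing a geometric series shows that an orbit starting close enough to $g$ stays in the chart and converges exponentially to a point of $Y$. Finally, an invariant positive density would force $|\det d\Psi(g)|=1$.
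\end{proof}

\begin{remark}
The loss of volume does not depend on the special Hessians used above. Keep the differentials at the six points fixed. The determinant of the return map is a nonconstant rational function of the six Hessians, so the Jacobian differs from $1$ for an open dense set of them. Likewise, let any Lagrangian have a regular periodic trajectory, with distinct points, that contains a triple with $K^+\ne K^-$ and $K^+\neq(K^-)^\perp$. By Lemma~\ref{le:linear}(1), a $C^\infty$-small perturbation keeps the trajectory and makes its Jacobian different from $1$.
\end{remark}

\section{Recovering the symmetry}\label{sec:recover}

\subsection{The groupoid}

A flat principle is \emph{complete} if $a^+$ and $a^-$ are complete vector fields whenever $a$ has compact support. These fields project to the complete fields $(0,\rho(a))$ and $(\rho(a),0)$ on $M\times M$. So completeness is automatic when $(\alpha,\beta)$ is proper, and in particular for a DLPS with compact fiber.

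\begin{theorem}\label{th:groupoid}
A discrete variational principle is that of a Lie groupoid structure on $\Gamma$ if and only if it is flat, is complete and has a unit section.
\end{theorem}

\begin{proof}
The conditions are necessary by the standard properties of invariant vector fields \cite{Ma}. Assume that they hold.

For a finite word $w$ in compactly supported sections of $A$, let $w^+$, $w^-$ and $w_M$ be the compositions of the time-one flows of the corresponding fields $a^+$, $a^-$ and $\rho(a)$. Then $w^+$ preserves $\alpha$ and covers $w_M$ under $\beta$, while $w^-$ preserves $\beta$ and covers $w_M$ under $\alpha$. By \eqref{eq:flat} and Definition~\ref{def:unit},
\begin{equation}\label{eq:words}
w^+v^-=v^-w^+,\qquad w^+w^-e_x=e_{w_M(x)} .
\end{equation}
The fibers are connected. So the maps $w^+$ act transitively on each $\alpha$-fiber and the maps $w^-$ on each $\beta$-fiber.

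If $\beta(g)=x=\alpha(g')$, write $g=v^-e_x$ and $g'=w^+e_x$, and define
\[
gg':=v^-w^+e_x=w^+(g)=v^-(g').
\]
The last two expressions show that the product depends on neither $v$ nor $w$. They also show that $\alpha(gg')=\alpha(g)$, that $\beta(gg')=\beta(g')$, and that the $e_x$ are units. If $g''=u^+e_{\beta(g')}$, then
\[
(gg')g''=u^+v^-g'=v^-u^+g'=g(g'g'').
\]
By \eqref{eq:words}, $w^-e_x$ is a left inverse of $w^+e_x$. A category in which every arrow has a left inverse is a groupoid.

To check smoothness, let $a_1,\dots,a_r$ be compactly supported sections that form a frame near $x$, and let $u_t$ be the word $(t_1a_1,\dots,t_ra_r)$. Then $(y,t)\mapsto w^+u_t^+e_y$ parametrizes a neighborhood of $w^+e_x$. In these parameters, multiplication on the left by $g$ gives $w^+u_t^+g$ and inversion gives $w^-u_t^-e_y$. Both are smooth.

Finally, for $g=v^-e_x$ and any word $w$, \eqref{eq:words} gives $w^+g=v^-(w^-)^{-1}e_{w_M(x)}$. Therefore
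\[
(w^+g)(w^-g')=v^-(w^-)^{-1}w^-g'=gg'.
\]
Differentiating shows that $(a^+(g),a^-(g'))$ is annihilated by the differential of the multiplication. The kernel of that differential has dimension $r$, so it is the graph of $\Theta(g,g')$.
\end{proof}

\subsection{The converse of reduction}

\begin{theorem}\label{th:main}
Let $\phi:E\to M$ be a fiber bundle with connected base and fiber and with $\dim M>0$. Let $\cP$ be a nondegenerate chaining map, and consider the principle of Example~\ref{ex:dlps}.
\begin{enumerate}
\item It has a natural bivector if and only if it has a natural Poisson structure, if and only if it is of Lie type.
\item It has a natural volume if and only if it is flat and unimodular. If it is reversible, this happens if and only if every regular periodic trajectory of every Lagrangian has Jacobian $1$.
\item Suppose that it has a unit section and either a natural bivector or a natural volume. Suppose also that it is complete, which is automatic when the fiber is compact. Then there are a Lie group $G$, a principal $G$-bundle $Q\to M$ and a discrete connection on it such that, for every $L$, the DLPS $(E,L,\cP)$ is isomorphic to the reduction of a $G$-invariant DMS on $Q$. A natural volume exists exactly when $G$ is unimodular.
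\end{enumerate}
\end{theorem}

\begin{proof}
The principle is transitive with $\dim M>0$, hence active. Part (1) follows from Theorem~\ref{th:natural}. Part (2) follows from Theorem~\ref{th:natural}(1), Proposition~\ref{prop:unimodular} and Theorem~\ref{th:attractor}.

In (3), Theorems~\ref{th:natural} and~\ref{th:groupoid} make $\Gamma=E\times M$ into a transitive Lie groupoid. Fix $m\in M$. Let $G$ be the isotropy group at $m$, and let $Q:=\beta^{-1}(m)$, with projection $\alpha$ and action $h\cdot q:=qh^{-1}$. Then $Q\to M$ is a principal $G$-bundle and
\[
\Upsilon:Q\times Q\to\Gamma,\qquad\Upsilon(q_0,q_1):=q_0q_1^{-1},
\]
is a surjective submersion whose fibers are the diagonal $G$-orbits \cite[Section 1.3]{Ma}.

We check that $\Upsilon$ is a morphism from the $G$-invariant DMS $(Q,L\circ\Upsilon)$ to $(E,L,\cP)$. It preserves composability, and $\Upsilon_2(q_0,q_1)=\alpha(q_1)$ is independent of $q_0$. The map $q_0\mapsto q_0q_1^{-1}$ is a diffeomorphism onto $E\times\{\alpha(q_1)\}$, so $D_1\Upsilon_1$ is onto. The product $\Upsilon(q_0,q_1)\Upsilon(q_1,q_2)$ is independent of $q_1$. Hence varying $q_1$ produces a vector in the graph of $\Theta$, and this is \eqref{eq:morphism}.

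Write $e_x=(s(x),x)$. Then $x\mapsto(s(x),m)$ is a section of $Q$, so $Q\simeq M\times G$. The pairs with equal $G$-components form a discrete connection defined on all of $Q\times Q$. The resulting reduction morphism has the same fibers as $\Upsilon$. By the results recalled in Section~\ref{sec:dlps}, the reduced system is isomorphic to $(E,L,\cP)$.

Finally, $\Gamma\simeq M\times G\times M$ and $A^*\simeq T^*M\times\fg^*$. Take for $\nu$ the product of the Liouville and Lebesgue densities. Then $\kappa(x,h,y)$ is the ratio of the two Haar densities of $G$, namely $|\det\Ad_h|^{\pm1}$. Changing $\nu$ does not affect $\kappa(x,h,x)$. So the principle is unimodular exactly when $G$ is.
\end{proof}

\section{Discrete Euler--Poincar\'e equations}\label{sec:examples}

\subsection{Liouville's theorem and the Jacobi identity}

Let $\fg$ be a vector space with a skew bilinear bracket. Its Euler--Poincar\'e equations are $\dot\mu=\ad_v^*\mu$, where $v=dH(\mu)$ and $\langle\ad^*_v\mu,w\rangle=\langle\mu,[v,w]\rangle$. By the symmetry of the Hessian of $H$, their divergence is $\tr\ad_v$. So Liouville's theorem holds for every $H$ when the $\ad_v$ are traceless.

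Let $\Gamma$ be a ball centered at $0\in\fg$ and let $M$ be a point. We call a principle on $\Gamma$ \emph{consistent} with the bracket if
\[
-\Theta(\xi,\xi)w=w+[\xi,w]+O(|\xi|^2).
\]
For $L(\xi)=h\,\ell(\xi/h)$ and $\mu=d\ell(v)$, this is the condition that \eqref{eq:del} formally reproduce $\dot\mu=\ad_v^*\mu$ as the step $h$ tends to $0$.

\begin{corollary}\label{cor:jacobi}
Suppose that the bracket violates the Jacobi identity. Then the restriction of a consistent principle to any sufficiently small ball has neither a natural volume nor a natural bivector. If it is reversible, then some Lagrangian has an attractor as in Theorem~\ref{th:attractor}.
\end{corollary}

\begin{proof}
By Theorems~\ref{th:natural} and~\ref{th:attractor}, it is enough to show that the restriction is active and not flat.

Write $-\Theta(\xi,\xi')w=w+\Theta_1(\xi,w)+\Theta_2(\xi',w)+\cdots$, so that $\Theta_1+\Theta_2$ is the bracket. The spaces $K^\pm$ are graphs of linear maps $\fg\to\fg^*$ that depend linearly on $\lambda$ and continuously on the three base points. When those points are at the origin, the maps are $v\mapsto\lambda\circ\Theta_2(v,\cdot)$ for $K^-$ and $v\mapsto-\lambda\circ\Theta_1(v,\cdot)$ for $K^+$. Their difference is $v\mapsto\ad_v^*\lambda$, which is nonzero for some $\lambda$. Hence, over all base points near the origin, $K^-\neq K^+$ for $\lambda$ outside a proper subspace. So the restriction is active.

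Suppose that it is flat. Identify $A$ with $\fg$ by $a^+(0)=a$, and write
\[
a^+(\xi)=a+P(\xi,a)+\cdots,\qquad a^-(\xi)=-a-P'(\xi,a)+\cdots .
\]
The first identity in \eqref{eq:flat} gives $[a,b]=P(a,b)-P'(a,b)$. The second, at $\xi=0$, gives $P'(a,b)=P(b,a)$. Therefore $[a,b]=[a^+,b^+](0)=[a,b]_+$, which is a Lie bracket by Proposition~\ref{prop:algebroids}. This is a contradiction.
\end{proof}

\subsection{Examples}

\begin{example}
The usual discrete Euler--Poincar\'e equations have the form
\[
l_{-\xi_{k+1}}^*\,dL(\xi_{k+1})=l_{\xi_k}^*\,dL(\xi_k),\qquad l_\xi=1+\tfrac12\ad_\xi+O(|\xi|^2).
\]
Here $\Theta(\xi,\xi')=-l_\xi\,l_{-\xi'}^{-1}$, which is consistent and has the inversion $\xi\mapsto-\xi$. Thus Corollary~\ref{cor:jacobi} applies in full, whatever the higher order terms of $l_\xi$ are.

Even for a Lie algebra, those terms matter. The principle is flat exactly when the vector fields $l_\xi a$ and $l_{-\xi}b$ commute. For the truncation $l_\xi=1+\frac12\ad_\xi$ their bracket is $-\frac14[\xi,[a,b]]$. So this scheme has attractors for suitable Lagrangians unless $[\fg,[\fg,\fg]]=0$.
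\end{example}

\begin{example}
On the loop of unit octonions, $a^+(g)=ga$ and $a^-(g)=-ag$ for imaginary $a$, and conjugation is an inversion. The principle is real analytic, and the computation in Corollary~\ref{cor:jacobi} shows that $K^+\ne K^-$ for some triple. Hence it is active. It is not flat because, as noted in \cite{GR1}, $[a^+,b^-](g)=(bg)a-b(ga)$ does not vanish. By Theorem~\ref{th:attractor}, some Lagrangian has an attractor. The continuous equations preserve volume for every Hamiltonian, since the operators $\ad_v$ are skew.
\end{example}

\begin{remark}
Activity cannot be dropped from Theorem~\ref{th:natural}. Let $M$ be a point and let $X(g):\R^N\to T_g\Gamma$ be any frame. Put $\Theta(g,g')=-X(g)X(g')^{-1}$. Then $X^*dL$ is conserved, and pulling back Lebesgue measure by it gives a natural volume. This principle is flat only if the fields of the frame commute.

A natural volume also does not imply Lie type on its own. On a connected unimodular Lie group, put $\Theta(g,g')a^-(g')=(\Phi a)^+(g)$, where $\Phi\in SL(\fg)$ is not an automorphism. This principle is flat and unimodular, but $A_+\neq A_-$.
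\end{remark}

\section{Appendix}

\begin{lemma}\label{le:transverse}
Let $K$ be an $N$-dimensional subspace of a symplectic vector space of dimension $2N$. The Lagrangian subspaces transverse to $K$ form an open dense set.
\end{lemma}

\begin{proof}
The others form an analytic subset of the Lagrangian Grassmannian, which is connected. So it suffices to find one transverse subspace. Let $K_0=K\cap K^\perp$ and write $K=K_0\oplus K_1$, $K^\perp=K_0\oplus K_2$. The spaces $K_1$ and $K_2$ are symplectic, mutually orthogonal and of equal dimension, and $K_0$ is Lagrangian in $(K_1\oplus K_2)^\perp$. Let $K_0'$ be a Lagrangian complement of $K_0$ in that space. The sum of $K_0'$ and the graph of an antisymplectic isomorphism $K_1\to K_2$ is Lagrangian and transverse to $K$.
\end{proof}

\begin{lemma}\label{le:prop}
Let $\Delta,\pi:U\to W$ be linear maps such that $\pi$ has rank at least $2$ and $\Delta u\wedge\pi u=0$ for all $u$. Then $\Delta$ is a scalar multiple of $\pi$.
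\end{lemma}

\begin{proof}
When $\pi u\neq0$, write $\Delta u=s(u)\pi u$. If $\pi u$ and $\pi v$ are independent, evaluating at $u+v$ gives $s(u)=s(v)$. If they are nonzero and dependent, compare both with a third vector whose image is independent of them. So $s$ is constant on a dense subset of $U$.
\end{proof}

\end{document}
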